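\documentclass{amsart}
\usepackage{amsfonts,amsthm,mathtools,amsmath,amssymb,fullpage,url,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Symb}{\operatorname{Symb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
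\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Points of Low Degree on Modular Curves of Prime-Power Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix an odd prime $\ell$, and let $E$ be a non-CM elliptic curve whose $j$-invariant has degree $d$. We show that the projective $\ell$-adic Galois image of $E$ has index $O_\ell(d^{4/3}\ell^{2\kappa})$, where $\ell^\kappa$ is the level to which the image lies in a non-split Cartan subgroup, up to isogeny and an extension of bounded degree. The index is always at least a constant times $\ell^{2\kappa}$. We deduce a bound of the same kind for the level to which isolated points on $X_0(\ell^n)$ descend. We also show that every non-CM point on $X_0(\ell^n)$ has degree at least a constant times $\min(\ell^{3n/4},\ell^{n-\kappa})$. No bound depends on the height of $E$.
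\end{abstract}

\maketitle

\section{Introduction}
A closed point of degree $d$ on a curve over $\Q$ is \textbf{isolated} when it moves neither in a pencil of degree $d$ nor in a family of degree $d$ divisors indexed by an abelian variety of positive rank. By theorems of Frey \cite{Frey} and Abramovich \cite{Abramovich}, every point on a modular curve whose degree is a small enough fraction of the index is isolated. To understand such points is to understand the elliptic curves whose Galois image is small compared with the degree of their field of definition.

For curves of prime-power level and rational $j$-invariant, Bourdon and Ejder \cite{BE} have found all the isolated $j$-invariants on $X_1(\ell^n)$ and $X_0(\ell^n)$. Their proof draws on the classification of $\ell$-adic images over $\Q$, which has no counterpart in higher degree. There one has the theorem of Cadoret and Tamagawa \cite{CT}, extending work of Manin \cite{Manin}, that the index of the $\ell$-adic image of a non-CM curve is bounded in terms of $\ell$ and $d=[\Q(j):\Q]$. That theorem rests on Faltings' finiteness theorems and does not say how the bound grows with $d$. The same is true of the adelic bound which Turcas \cite{Turcas} deduces from the Bombieri--Lang conjecture. An explicit bound announced by Alp\"oge, and reported in \cite[\S1.4]{Turcas}, concerns primes larger than a constant times $d^4$. See \cite{Bourdon26} for the links between these uniformity questions and isolated points.

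In this paper we fix $\ell$ and let $d$ grow. We prove a polynomial bound in which the only other parameter measures the non-split Cartan structure of the curve. By a \textbf{non-split Cartan subgroup} of $\GL_2(\Z/\ell^k\Z)$ we mean the group $(R/\ell^kR)^\times$ acting on $R/\ell^kR$, where $R$ is the ring of integers of a quadratic field extension of $\Q_\ell$, ramified or not. Let $E$ be a non-CM elliptic curve over $\Q(j(E))$. We define $\kappa(E)$ to be the largest $k\geq0$ with the following property: over some extension of $\Q(j(E))$ of degree at most $2\ell^3$, there is a curve $\ell$-power isogenous to $E$ whose mod $\ell^k$ image lies in a non-split Cartan subgroup. We write $G_E\leq\PGL_2(\Z_\ell)$ for the projective $\ell$-adic image of $E$. Both depend only on $j(E)$.

\begin{theorem}\label{IndexThm}
Let $\ell$ be an odd prime. There is a constant $C=C(\ell)$ such that for every non-CM elliptic curve $E$, with $d=[\Q(j(E)):\Q]$ and $\kappa=\kappa(E)$, we have
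\[
[\PGL_2(\Z_\ell):G_E]\leq C\,d\,\ell^{\kappa}\max(\ell^\kappa,d^{1/3}),
\qquad
\operatorname{level}(G_E)\leq C\,d\,\max(\ell^\kappa,d^{1/3}).
\]
\end{theorem}

It follows from the definition of $\kappa$ that the index is at least a constant times $\ell^{2\kappa}$. So Theorem \ref{IndexThm} determines the index up to a factor $O_\ell(d^{4/3})$. It also bounds the level at which one has to search for isolated points.

\begin{corollary}\label{IsolatedCor}
With notation as above, suppose that some $X_0(\ell^n)$ has an isolated point with $j$-invariant $j(E)$. Then so does a curve $X_0(\ell^e)$ with $\ell^e\leq C\,d\max(\ell^\kappa,d^{1/3})$.
\end{corollary}

Our second main result bounds cyclic isogenies.

\begin{theorem}\label{X0Thm}
Let $\ell$ be an odd prime. There is a constant $c=c(\ell)>0$ such that every closed point $x\in X_0(\ell^n)$ associated to a non-CM elliptic curve $E$ satisfies
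\[
\deg(x)\geq c\,\min\big(\ell^{3n/4},\ \ell^{\,n-\kappa(E)}\big).
\]
\end{theorem}

The CM curves must be left out, since a curve with CM by a field in which $\ell$ splits gives points of bounded degree on every $X_0(\ell^n)$.

The proofs construct a Hecke operator of \emph{bounded degree} which kills the Mordell--Weil group of a modular Jacobian of arbitrarily high level. Applied to a point of low degree, it yields a function of degree less than the gonality. This last step is modeled on the work of Derickx, Kamienny, Stein, and Stoll \cite{DKSS,DS}, where the operator comes from computations or conjectures on ranks. We obtain it without such input, in two steps. First, newforms of root number $+1$ and positive rank lie in a closed subset of the $\ell$-adic Hecke variety. A recent non-vanishing theorem of Jin \cite{Jin} shows that this subset is small, and we count its points by Harris' theorem, as Calegari and Emerton do in \cite{CE}. Second, the count forces the Hecke fields of these forms to have bounded degree over a cyclotomic field, and cyclotomic integers of bounded size are short sums of roots of unity. That principle is due to Loxton \cite{Loxton}. Hida \cite{Hida} and Stubley \cite{Stubley} have used bounded Hecke fields in a related way in ordinary families.

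We should say where the results fall short. We expect the factor $d^{1/3}$ in Theorem \ref{IndexThm} to be unnecessary, and the exponent $3n/4$ in Theorem \ref{X0Thm} to be replaceable by $n$. We do not bound $\kappa$ in terms of $d$, we do not treat $\ell=2$, and we do not claim that the constants are effective. Of the results we rely on, \cite{Jin} is at present a preprint.

\subsection{Outline}
In Section \ref{sec:count} we count the newforms of $\ell$-power level with root number $+1$ and positive rank. In Section \ref{sec:twist} we turn to the curve $X_m$ attached to the matrices $\mat abcd$ with $c\equiv0$ and $a\equiv d \pmod{\ell^m}$. Geometrically it consists of two copies of $X_1(\ell^m)$, and each $u\in(\Z/\ell^m\Z)^\times$ gives an automorphism $[u]$ of it. We prove the following bound, which has the same order of magnitude as the genus.

\begin{theorem}\label{TwistThm}
Let $\ell$ be an odd prime and $m\geq2$. If a non-cuspidal, non-CM closed point $x\in X_m$ is fixed by neither $[-1]$ nor $[1+\ell^{m-1}]$, then $\deg(x)\geq c'\ell^{2m}$, where $c'>0$ depends only on $\ell$.
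\end{theorem}

In Section \ref{sec:tree} we use the isogeny tree to produce such points from any small Galois image. The two main theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Background}
\subsection{Conventions}
The odd prime $\ell$ is fixed. Constants implied by $\ll$ and $\gg$, or by the word ``bounded,'' depend only on $\ell$. We fix embeddings of $\Qbar$ in $\C$ and in $\Qbar_\ell$. We put $K=\PGL_2(\Z_\ell)$ and write $K(m)$ for the kernel of reduction modulo $\ell^m$. The level of an open subgroup of $K$ is the least $\ell^m$ such that it contains $K(m)$.

Let $\mathcal T$ be the Bruhat--Tits tree of $\PGL_2(\Q_\ell)$. A vertex $v$ is the homothety class of a lattice $\Lambda_v\subset\Q_\ell^2$. We put $M_v=\End(\Lambda_v)$, with trace zero part $M_v^0$, and write $K_v$ and $K_v(m)$ for the corresponding conjugates of $K$ and $K(m)$. A compact subgroup of $\PGL_2(\Q_\ell)$ fixes a vertex or the midpoint of an edge.

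\subsection{Galois Representations}\label{sec:galois}
Let $\cG$ be the Galois group of the maximal extension of $\Q$ unramified outside $\ell$ and $\infty$. As $\ell$ is odd, $\cG$ has $\ell$-cohomological dimension at most $2$.

Let $f$ be a newform of weight $2r$, trivial character, and $\ell$-power level. We write $(\rho_f,V_f)$ for its self-dual representation of $\cG$ over $\Qbar_\ell$, so that $\tr\rho_f(\mathrm{Frob}_q)=q^{1-r}a_q(f)$ for $q\neq\ell$. It is odd and irreducible. We write $\pi_f$ for the associated representation of $\PGL_2(\Q_\ell)$ and, when $r=1$, we write $A_f$ for the associated abelian variety over $\Q$.

Now let $E/\Qbar$ be a non-CM elliptic curve, and identify $T_\ell E$ with $\Z_\ell^2$. The vertices of $\mathcal T$ correspond bijectively to the $j$-invariants of the curves $\ell$-power isogenous to $E$. Let $v_E$ be the vertex of $E$, and let $H\leq\Gal(\Qbar/\Q)$ be the stabilizer of this set of $j$-invariants. For $\sigma\in H$, an isogeny $\phi_\sigma\colon E^\sigma\to E$ is unique up to a rational scalar. So $\sigma\mapsto\phi_\sigma\circ\sigma$ defines a continuous homomorphism $H\to\PGL_2(\Q_\ell)$. We put
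\[
G=\text{the image of }H,\qquad d_0=[\Gal(\Qbar/\Q):H].
\]
The group $G$ is compact, and it is open by Serre's theorem \cite{Serre}. The stabilizer of $v_E$ in $G$ is $G_E$, and $d=d_0[G:G_E]$.

\subsection{Modular Curves}\label{sec:curves}
For an open subgroup $U\leq K$, let $X_U/\Q$ be the modular curve attached to the preimage of $U$ in $\GL_2(\Z_\ell)$, and let $Y_U$ be the complement of the cusps. With $E$ as above, the geometric points of $Y_U$ in the $\ell$-power isogeny class of $E$ form the set $\PGL_2(\Q_\ell)/U$, on which $H$ acts through $G$. Hence the closed point $x_g$ containing $gU$ has
\begin{equation}\label{eq:degree}
\deg(x_g)=d_0\,[G:G\cap gUg^{-1}].
\end{equation}
An element $b\in K$ normalizing $U$ gives an automorphism of $X_U$ over $\Q$, and this fixes $x_g$ if and only if $G$ meets $gbUg^{-1}$. For $X_0(\ell^n)$, the set $\PGL_2(\Q_\ell)/U$ is the set of oriented paths of length $n$ in $\mathcal T$.

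Let $J_U=\operatorname{Pic}^0(X_U)$. We use the following standard facts. The systems of Hecke eigenvalues on $J_U$ are those of the weight $2$ newforms $f$ of $\ell$-power level and trivial character with $\pi_f^U\neq0$. The $f$-part of $H^1(X_U)$ is $(\pi_f^U)^{\oplus2}$, and the corresponding factor of $J_U$ is isogenous over $\Q$ to a power of $A_f$. For an odd prime $q\neq\ell$, the Eichler--Shimura relation shows that $T_q-q-1$ kills $J_U(\F_q)$, and hence kills $J_U(\Q)_{\mathrm{tors}}$.

Let $I_m\leq K$ be the image of the matrices with $c\equiv0\pmod{\ell^m}$. Let $U_m$ be the kernel of the character $a/d\colon I_m\to(\Z/\ell^m\Z)^\times$. We put $X_m=X_{U_m}$, and $[u]$ denotes the automorphism given by $\diag(u,1)$. The curve $X_m$ has two geometric components, each isomorphic to $X_1(\ell^m)$, and $T_q$ preserves them when $q\equiv1\pmod\ell$. By \cite{Abramovich}, a non-constant function on $X_1(\ell^m)_\C$ has degree at least $\frac7{1600}(\ell^2-1)\ell^{2m-2}$.

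\subsection{Isolated Points}
We refer to \cite[\S4]{BELOV} for the formal definition, and need only the following property.

\begin{theorem}[{Bourdon, Ejder, Liu, Odumodu, Viray \cite[Theorem 4.3]{BELOV}}]\label{BELOVThm}
The image of an isolated point $x$ under a finite map of curves $\phi$ is isolated whenever $\deg(x)=\deg(\phi)\deg(\phi(x))$.
\end{theorem}

\subsection{Prior work of Nekov\'a\v r, Kato, Jin, and Harris}
Section \ref{sec:count} depends on four results.

\begin{theorem}[{Nekov\'a\v r \cite[Theorem B]{Nekovar}}]\label{Parity}
For a newform $f$ of weight $2$ and trivial character, and $\ell$ odd, the dimension of the Bloch--Kato Selmer group $H^1_{\mathrm f}(\Q,V_f)$ has the same parity as $\operatorname{ord}_{s=1}L(f,s)$.
\end{theorem}

\begin{theorem}[{Kato \cite[Theorem 14.5]{Kato}}]\label{KatoThm}
If $F$ is a cuspidal eigenform of level one and weight $2r$ with $L(F,r)\neq0$, then $H^2(\cG,V_F)=0$.
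\end{theorem}

\begin{theorem}[Jin \cite{Jin}]\label{JinThm}
If $F$ is a cuspidal eigenform of level one and weight $2r$ with $r$ even, then $L(F,r)\neq0$.
\end{theorem}

The Iwasawa algebra $\Omega=\Z_\ell[[K(1)]]$ is a Noetherian domain.

\begin{theorem}[{Harris \cite[Theorem 1.10]{Harris}}]\label{HarrisThm}
If $N$ is a finitely generated torsion $\Omega$-module, then the coinvariants $N_{K(m)}$ have $\Z_\ell$-rank $O_N(\ell^{2m})$.
\end{theorem}

\section{Newforms of root number $+1$ and positive rank}\label{sec:count}
Let $\Sigma$ be the set of weight $2$ newforms $f$ of $\ell$-power level and trivial character which have root number $+1$ and for which $A_f(\Q)$ is infinite. It is stable under Galois conjugation. The space $S_2(\Gamma_0(\ell^{2m}))$ has dimension of order $\ell^{2m}$, so the next result saves a square root.

\begin{proposition}\label{CountProp}
The number of $f\in\Sigma$ of level dividing $\ell^{2m}$ is $\ll\ell^m$.
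\end{proposition}

We may assume that $\Sigma$ is not empty.

\subsection{The Hecke algebra of $\Sigma$}
For $f\in\Sigma$ let $\mathcal O_f\subset\Qbar_\ell$ be the $\Z_\ell$-algebra generated by the $a_q(f)$. Let $\T$ be the closed $\Z_\ell$-subalgebra of $\prod_{f\in\Sigma}\mathcal O_f$ generated by the elements $T_q=(a_q(f))_f$ for $q\neq\ell$. By Chebotarev's theorem, $\tau=(\tr\rho_f)_f$ is a continuous pseudo-character $\cG\to\T$. Only finitely many mod $\ell$ eigensystems occur at $\ell$-power level \cite{Jochnowitz}, and their pseudo-deformation rings are Noetherian \cite[Proposition 3.7]{Chenevier}. Hence $\T$ is a finite product of complete Noetherian local rings with finite residue fields.

\begin{lemma}\label{ClosureLemma}
Let $F$ be a cuspidal eigenform of level one and weight $2r$ with $r$ even. There is no continuous homomorphism $\theta\colon\T\to\Qbar_\ell$ with $\theta(T_q)=q^{1-r}a_q(F)$ for all $q\neq\ell$.
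\end{lemma}

\begin{proof}
Let $f\in\Sigma$. The group $H^1_{\mathrm f}(\Q,V_f)$ is non-zero, because $A_f(\Q)\otimes\Q$ is a non-zero vector space over the Hecke field. By Theorem \ref{Parity} it has dimension at least $2$. Tate's Euler characteristic formula gives $\dim H^1(\cG,V_f)=1+\dim H^2(\cG,V_f)$. Thus $H^2(\cG,V_f)\neq0$. Supposing that $\theta$ exists, we will show that $H^2(\cG,V_F)\neq0$ as well, contrary to Theorems \ref{KatoThm} and \ref{JinThm}.

We have $\theta\circ\tau=\tr\rho_F$. Choose $g_1,\dots,g_4\in\cG$ whose images form a basis of $\End(V_F)$, and put $\delta=\det(\tau(g_ig_j))\in\T$. Then $\theta(\delta)\neq0$. Let $\Sigma'$ be the set of $f\in\Sigma$ at which $\delta$ is non-zero, and let $B\subset\prod_{f\in\Sigma'}\End(V_f)$ be the $\T$-span of the image of $\cG$. The map $b\mapsto(\tr(bg_i))_i$ embeds $B$ in $(\T')^4$, where $\T'$ is the image of $\T$ in $\prod_{f\in\Sigma'}\mathcal O_f$. So $B$ is a finite $\T$-module, on which $\cG$ acts continuously by left multiplication.

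The kernel of $\T\to\T'$ is killed by $\delta$. By Cramer's rule, $B[1/\delta]$ is therefore free over $\T[1/\delta]$ with basis $g_1,\dots,g_4$. Its character is $2\tau$, as one sees by specializing at each $f\in\Sigma'$. Let $\mathfrak p_f$ be the kernel of $\T\to\mathcal O_f$, and let $\mathfrak p_F=\ker\theta$. It follows that the fiber of $B$ over $\Qbar_\ell$ at $\mathfrak p_f$, for $f\in\Sigma'$, is an extension of $V_f$ by itself. Likewise the fiber at $\mathfrak p_F$ is an extension of $V_F$ by itself.

The functor $H^2(\cG,-)$ is right exact. So $H^2(\cG,B)\otimes\T/I=H^2(\cG,B/IB)$ for every ideal $I$, and the compact module $H^2(\cG,B)$ is finite over $\T$ by Nakayama's lemma. Its support contains $\mathfrak p_f$ for all $f\in\Sigma'$. Its annihilator thus lies in $\bigcap_{f\in\Sigma'}\mathfrak p_f$, which is killed by $\delta$ and so lies in $\mathfrak p_F$. Hence $\mathfrak p_F$ is in the support, and $H^2(\cG,V_F)\neq0$.
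\end{proof}

\subsection{Modular symbols}
Let $\Delta_0$ be the group of degree zero divisors on $\PP^1(\Q)$. For a $K$-module $W$ put $\Symb(W)=\Hom_{\SL_2(\Z)}(\Delta_0,W)$. For $q\neq\ell$ the Hecke operator is $(T_q\phi)(D)=\sum_\alpha\alpha^{-1}\phi(\alpha D)$, where $\alpha$ runs over the integer matrices of determinant $q$ modulo $\SL_2(\Z)$ on the left.

Let $\cC$ be the Banach space of continuous functions $K\to\Q_\ell$, with $K$ acting by right translation, and put $\cM=\Symb(\cC)$. Evaluation at $(0)-(\infty)$ identifies $\cM$ with the closed subspace of $\cC$ cut out by Manin's relations. This subspace is stable under left translation. The $T_q$ commute with left translation and have norm at most $1$. We use two kinds of finite-dimensional subspaces of $\cM$.
\begin{itemize}
\item We have $\cM^{K(m)}=H^1_c(Y_{K(m)},\Q_\ell)$. Over $\Qbar_\ell$, its $f$-part is $(\pi_f^{K(m)})^{\oplus2}$.
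\item For $k\geq1$ let $\cC_k\subset\cC$ be the span of the matrix coefficients of $W_k=\Sym^{2k}\otimes\det^{-k}$. Then $\cM\cap\cC_k\cong\Symb(W_k)^{\oplus(2k+1)}$. By the Eichler--Shimura isomorphism, the $T_q$ act semisimply on it. The eigensystems are $q^{-k}a_q(F)$, for cuspidal eigenforms $F$ of level one and weight $2k+2$, and the Eisenstein system $q^{k+1}+q^{-k}$.
\end{itemize}

Let $\cS\subset\bigcup_m\cM^{K(m)}$ be the sum of the $f$-parts for $f\in\Sigma$, and let $\cN$ be its closure in $\cM$. The ring $\T$ acts on $\cS$ by operators of norm at most $1$, with continuous orbit maps. It therefore acts in the same way on $\cN$, and a Hecke eigenvector in $\cN\otimes\Qbar_\ell$ gives a continuous character of $\T$. By Lemma \ref{ClosureLemma},
\begin{equation}\label{eq:eis}
T_q\text{ acts on }\cN\cap\cC_k\text{ as the scalar }q^{k+1}+q^{-k}\text{ whenever $k$ is odd.}
\end{equation}
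View $\Z_\ell[[K]]$ as the algebra of $\Z_\ell$-valued measures on $K$. The measures vanishing on $\cN$ form a left ideal $\mathfrak a$. By the Hahn--Banach theorem, $\cN$ is exactly the space of functions killed by $\mathfrak a$. Put $N=\Z_\ell[[K]]/\mathfrak a$.

\begin{lemma}\label{TorsionLemma}
The $\Omega$-module $N$ is torsion.
\end{lemma}

\begin{proof}
Suppose not. Since $N$ is finitely generated and $\Omega$ is a Noetherian domain, there is a non-zero $\Omega$-linear map $\psi\colon N\to\Omega$. Then $y\mapsto\sum_{g\in K/K(1)}g\psi(g^{-1}y)$ is a non-zero $\Z_\ell[[K]]$-linear map $N\to\Z_\ell[[K]]$. The image of $1$ is a measure $\nu\neq0$ with $\mathfrak a\nu=0$. The operator
\[
(\Phi\varphi)(g)=\int_K\varphi(gh)\,d\nu(h)
\]
is therefore a non-zero continuous map $\cC\to\cN$. It preserves each $\cC_k$, and it preserves locally constant functions.

Extend scalars to the unramified cubic extension of $\Q_\ell$, and choose an integer $z$ of that field whose residue generates $\F_{\ell^3}$. For $g=\mat abcd\in\GL_2(\Z_\ell)$ the element $cz+d$ is a unit. So
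\[
J(g)=\frac{(cz+d)^2}{\det g},\qquad Y(g)=\frac{az+b}{cz+d}
\]
are continuous functions on $K$, and $J$ takes unit values. The function $Y$ is injective, since $z$ satisfies no quadratic equation over $\Q_\ell$. By the $\ell$-adic Weierstrass theorem \cite{Kaplansky}, the functions $JY^i$ with $i\geq0$ span a dense subspace of $\cC$.

For $0\leq i\leq2k$, the function $J^kY^i$ lies in $\cC_k$. Take $k=1+n!$ and let $n\to\infty$. Then $k$ is odd, $J^k\to J$ uniformly, and $q^k\to q$ in $\Z_\ell$. So \eqref{eq:eis} shows that $T_q$ acts as $q^2+q^{-1}$ on each $\Phi(JY^i)$, and hence on all of $\Phi(\cC)$. Locally constant functions are dense in $\cC$, so $\Phi(\cC)$ contains a non-zero vector of some $\cM^{K(m)}$. But the eigenvalues of $T_q$ on $H^1_c(Y_{K(m)},\Q_\ell)$ are algebraic integers, and $q^2+q^{-1}$ is not one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CountProp}]
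The space $\cN^{K(m)}$ embeds in $\Hom(N_{K(m)},\Q_\ell)$. By Lemma \ref{TorsionLemma} and Theorem \ref{HarrisThm}, its dimension is $\ll\ell^{2m}$. It is therefore enough to show that $\dim\pi_f^{K(m)}\geq(\ell-1)\ell^{m-1}$ when the level of $f$ divides $\ell^{2m}$.

Realize $\pi_f$ in its Whittaker model for an additive character of conductor $\Z_\ell$. The newvector is non-zero at the identity. Its translate by $\diag(\ell^m,1)$ is fixed by $K(m)$ and is non-zero at $\diag(\ell^{-m},1)$. Evaluation at this last matrix transforms under $\mat1b01$ by a primitive character of $b\in\Z/\ell^m\Z$. So one primitive character of this unipotent group occurs in $\pi_f^{K(m)}$. The diagonal matrices permute the primitive characters transitively, so all of them occur.
\end{proof}

\section{Points of low degree on $X_m$}\label{sec:twist}
Let $m\geq2$ and $A=(\Z/\ell^m\Z)^\times$. Fix a prime $q\equiv1\pmod\ell$, depending only on $\ell$. The \textbf{length} of an element of $\Z[A][X]$ is the sum of the absolute values of its integer coefficients.

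\begin{lemma}\label{TypeLemma}
Let $\mu$ be an odd primitive character of $A$. Let $\Sigma_\mu$ be the set of weight $2$ newforms $f$ of $\ell$-power level and trivial character such that $\mu$ occurs in $\pi_f^{U_m}$ and $A_f(\Q)$ is infinite. Then $\#\Sigma_\mu\ll1$.
\end{lemma}

\begin{proof}
Let $f\in\Sigma_\mu$, and extend $\mu$ to $\Q_\ell^\times$. Then $\pi_f\otimes\mu^{-1}$ has a vector on which the matrices of $\GL_2(\Z_\ell)$ with $\ell^m\mid c$ act by $\mu^{-2}(d)$. The central character $\mu^{-2}$ has conductor $\ell^m$, because $\ell$ is odd and $m\geq2$. So this representation has the same conductor as its central character, and it is a principal series with one unramified character. Thus $\pi_f=\pi(\mu',\mu'^{-1})$ with $\mu'|_{\Z_\ell^\times}=\mu$. In particular $f$ has level $\ell^{2m}$, and $f$ determines the pair $\{\mu,\mu^{-1}\}$. The root number of $f$ is $\mu(-1)=-1$ at $\ell$ and $-1$ at infinity. Hence $f\in\Sigma$.

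The Hecke operators and $A$ act on $H^1(X_m(\C),\Q)$, so Galois conjugation by $\sigma$ maps $\Sigma_\mu$ bijectively onto $\Sigma_{\mu^\sigma}$. The order of $\mu$ is divisible by $\ell^{m-1}$, so $\mu$ has $\gg\ell^m$ conjugates. Now apply Proposition \ref{CountProp}.
\end{proof}

The next lemma is an easy case of Loxton's theorem \cite{Loxton}.

\begin{lemma}\label{LoxtonLemma}
Let $\zeta$ be a root of unity of order $e\ell^k$, where $e\mid\ell-1$ and $k\geq1$. Suppose that every conjugate of $\beta\in\Z[\zeta]$ has absolute value at most $R$. Then $\beta=\sum n_i\zeta^i$ with $n_i\in\Z$ and $\sum|n_i|$ bounded in terms of $\ell$ and $R$.
\end{lemma}

\begin{proof}
Put $\zeta_0=\zeta^{\ell^{k-1}}$, and write $\beta=\sum_{0\leq i<\ell^{k-1}}\beta_i\zeta^i$ with $\beta_i\in\Z[\zeta_0]$. Let $\|\cdot\|^2$ denote the mean of the squared absolute values of the conjugates. The conjugates of $\zeta$ over $\Q(\zeta_0)$ are its multiples by the $\ell^{k-1}$-th roots of unity, so $\|\beta\|^2=\sum\|\beta_i\|^2$. A non-zero algebraic integer has $\|\cdot\|\geq1$. Hence at most $R^2$ of the $\beta_i$ are non-zero, and they lie in a finite set depending only on $\ell$ and $R$.
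\end{proof}

\begin{proposition}\label{OperatorProp}
There is a monic polynomial $\mathcal P\in\Z[A][X]$, of bounded degree and bounded length, such that
\[
\mathcal P(T_q)\,(1-[-1])\,(1-[1+\ell^{m-1}])
\]
kills $J_{U_m}(\Q)\otimes\Q$.
\end{proposition}

\begin{proof}
For an odd primitive character $\mu$, put $P_\mu(X)=\prod_{f\in\Sigma_\mu}(X-a_q(f))$. Then $P_\mu^\sigma=P_{\mu^\sigma}$, so $P_\mu$ has coefficients in $\Z[\mu]$. Its degree is bounded by Lemma \ref{TypeLemma}. Since $|a_q(f)|\leq2\sqrt q$ for every $f$, all conjugates of its coefficients are bounded. By Lemma \ref{LoxtonLemma}, it is the image under $\mu$ of a monic polynomial in $\Z[A][X]$ of the same degree and of bounded length. The image of this lift under $\mu^\sigma$ is $P_{\mu^\sigma}$.

The group $A$ is cyclic, so its primitive characters fall into fewer than $\ell$ Galois orbits. Let $\mathcal P$ be the product of one lift for each odd orbit. Decompose $J_{U_m}(\Q)\otimes\C$ into eigenspaces $(f,\mu)$ for the Hecke operators and $A$. The last two factors of our operator kill the eigenspace unless $\mu$ is odd and primitive. In that case $f\in\Sigma_\mu$, by the description of $J_{U_m}$ in \S\ref{sec:curves}, and $\mathcal P(T_q)$ kills it.
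\end{proof}

\begin{proof}[Proof of Theorem \ref{TwistThm}]
View $x$ as a divisor, and put
\[
D=(1-[-1])(1-[1+\ell^{m-1}])\,x,\qquad Z=(T_q-q-1)^2\,\mathcal P(T_q)\,D.
\]
The coefficient of $x$ in $D$ is positive by hypothesis, so $D\neq0$. The divisor $(T_q-q-1)x$ has degree zero on each geometric component, and so defines a point of $J_{U_m}(\Q)$. The operator of Proposition \ref{OperatorProp} sends this point to a torsion point, which the second factor $T_q-q-1$ kills. Hence $Z$ is principal.

We claim that $Z\neq0$. Let $E$ be a curve underlying a geometric point of $x$. As $E$ has no CM, the geometric points of $X_m$ whose curve is linked to $E$ by an isogeny of degree $q^i\ell^k$ form the set $\mathcal T_q\times\PGL_2(\Q_\ell)/U_m$, where $\mathcal T_q$ is the vertex set of the $(q+1)$-regular tree. Here $T_q$ acts by adjacency on the first factor, and $A$ acts on the second. Fix a root of $\mathcal T_q$, and choose $(w,y)$ in the support of $D$ with $w$ as far from the root as possible. The polynomial $(X-q-1)^2\mathcal P$ is monic, say of degree $k$. Let $w'$ be reached from $w$ by $k$ steps away from the root. Then the coefficient of $(w',y)$ in $Z$ equals that of $(w,y)$ in $D$, which proves the claim.

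So on some geometric component, $Z$ is the divisor of a non-constant function. This function has degree $\ll\deg(x)$, because $\mathcal P$ has bounded degree and length. Abramovich's bound gives $\deg(x)\gg\ell^{2m}$.
\end{proof}

\section{The $\ell$-adic image and the isogeny tree}\label{sec:tree}
From now on $E$ is a non-CM elliptic curve, $\kappa=\kappa(E)$, and $G$ and $d_0$ are as in \S\ref{sec:galois}.

\subsection{The Lie lattice}
A trace zero matrix $\xi$ has scalar square. If $\xi^2\in\ell^2\Z_\ell$, then
\begin{equation}\label{eq:exp}
\exp\xi=\alpha+\beta\xi\qquad\text{with }\alpha,\beta\in\Z_\ell^\times.
\end{equation}
Hence $\exp\xi$ fixes a vertex $v$ if and only if $\xi\in M_v$. For every $v$, the map $\exp\colon\ell M_v^0\to K_v(1)$ is a bijection which induces bijections $\ell M_v^0/\ell^kM_v^0\to K_v(1)/K_v(k)$.

Some vertex $v_0$ has a stabilizer of index at most $2$ in $G$. Put $P=G\cap K_{v_0}(1)$. Then $[G:P]\leq2\ell^3$, and $\gamma^\ell\in P$ whenever $\gamma$ lies in a pro-$\ell$ subgroup of $G$. The group $K_{v_0}(1)$ is uniform of dimension $3\leq\ell$, so the logarithm of any closed subgroup is a Lie sublattice; see \cite{Ilani} or \cite[Theorem E]{GSK}. Thus $L=\log P$ is a $\Z_\ell$-lattice of rank $3$, closed under brackets.

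\begin{lemma}\label{LatticeLemma}
There are a vertex $v$, anticommuting elements $\eta_1,\eta_2,\eta_3\in M_v^0$ whose squares have valuation $0$ or $1$, and integers $1\leq s_1\leq s_2\leq s_3$, such that
\[
L=\bigoplus_i\Z_\ell\,\ell^{s_i}\eta_i,\qquad
\Big[M_v^0:\bigoplus_i\Z_\ell\eta_i\Big]\leq\ell,\qquad
s_3\leq s_1+s_2+1.
\]
\end{lemma}

\begin{proof}
As $\ell$ is odd, $L$ has an orthogonal basis for the quadratic form $\xi\mapsto\xi^2$. Write it as $\ell^{s_i}\eta_i$, where $\eta_i^2$ has valuation $\epsilon_i\in\{0,1\}$ and $s_1\leq s_2\leq s_3$. We have $s_1\geq1$ since $L\subset\ell M_{v_0}$. Orthogonal elements anticommute, so $\eta_i\eta_j=c_k\eta_k$ for $\{i,j,k\}=\{1,2,3\}$, where $c_k$ has valuation $(\epsilon_i+\epsilon_j-\epsilon_k)/2$. This is an integer, hence $0$ or $1$.

It follows that $1,\eta_1,\eta_2,\eta_3$ span an order, and this lies in some $M_v$. It also follows that $\sum\epsilon_i$ is even, hence at most $2$. As $M_v^0$ is unimodular, this gives the bound on the index. Finally $L$ contains $[\ell^{s_1}\eta_1,\ell^{s_2}\eta_2]=2c_3\ell^{s_1+s_2}\eta_3$, which gives the bound on $s_3$.
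\end{proof}

We say that $L$ is \textbf{split} if $\eta_1^2$ is a square in $\Q_\ell$. Put
\[
(t,t')=\begin{cases}(s_2,s_1)&\text{if $L$ is split,}\\(s_1,s_2)&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{KappaLemma}
We have $t'\leq\kappa$.
\end{lemma}

\begin{proof}
Over an extension of $\Q(j(E))$ of degree at most $2\ell^3$, the projective image of $E$ lies in $P$. As $P$ fixes $v$, the lattice $\Lambda_v$ is the Tate module of a curve over this extension which is $\ell$-power isogenous to $E$. By \eqref{eq:exp}, its image is scalar modulo $\ell^{s_1}$ and lies in $\Z_\ell[\eta_1]^\times$ modulo $\ell^{s_2}$. If $L$ is not split, then $\Z_\ell[\eta_1]$ is the ring of integers of a quadratic field.
\end{proof}

\begin{lemma}\label{OrbitLemma}
The $P$-orbit of a vertex at distance $r$ from $v$ has at least $\ell^{r-t-1}$ elements. The $P$-orbit of an oriented path of length $n$ has at least $\ell^{n-t-s_3-2}$ elements.
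\end{lemma}

\begin{proof}
There is an $\eta\in M_v^0$ with $\ell^t\eta\in L$ such that $\eta^2$ is a non-square of valuation at most $1$. Indeed, we can take $\eta_1$ or $\eta_2$ unless both have square in $(\Z_\ell^\times)^2$. In that case the form $(a\eta_1+b\eta_2)^2=a^2\eta_1^2+b^2\eta_2^2$ represents a non-square unit. In any basis of $\Lambda_v$, the lower left entry of $\eta$ has valuation at most $1$, since otherwise $\eta^2$ would be a square modulo $\ell^2$.

Let $w$ be at distance $r$ from $v$, and choose a basis $e_1,e_2$ of $\Lambda_v$ with $\Lambda_w=\langle e_1,\ell^re_2\rangle$. For $a\in\Z_\ell$, the element $\exp(a\ell^t\eta)$ fixes $w$ only if $a$ has valuation at least $r-t-1$. This proves the first claim.

Now take a path of length $n$ at distance $p$ from $v$, whose ends $w,w'$ are at distances $r\geq r'$ from $v$. Then $n=r+r'-2p$. We can choose the basis so that also $\Lambda_{w'}=\langle e_1+\ell^pe_2,\ell^{r'}e_2\rangle$. The matrices $\diag(1,u)$ with $u\equiv1\pmod{\ell^{s_3+1}}$ lie in $P$, because $\ell^{s_3+1}M_v^0\subset L$. They fix $w$, and they move $w'$ to at least $\ell^{r'-p-s_3-1}$ vertices. Multiplying the two bounds gives the second claim.
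\end{proof}

\subsection{Transverse paths}
We now apply Theorem \ref{TwistThm} along a path which crosses the axis of a split torus.

\begin{lemma}\label{TransverseLemma}
Let $h=\diag(1,-1)$ in some basis of $\Lambda_v$, and suppose that $L\subset\Z_\ell\,\ell^rh+\ell^sM_v$ with $1\leq r\leq s$. Then
\[
d_0\gg\min\big(\ell^{2s},\ \ell^{3s/2+r}\big).
\]
\end{lemma}

\begin{proof}
We may assume $s\geq6$. Put $e=\lfloor s/2\rfloor-1$ and $m=2e$, so that $m\leq s-2$. Let $v'$ be the neighbor of $v$ obtained by multiplying the first basis vector by $\ell$. For $u\in\{v,v'\}$ let $e_1,e_2$ be the resulting basis of $\Lambda_u$. We have
\begin{equation}\label{eq:shape}
L\subset\Z_\ell\,\ell^rh+\ell^{s-1}M_u.
\end{equation}
Write matrices in the basis $e_1+e_2$, $e_1-e_2$ of $\Lambda_u$, so that $h=\mat0110$. Let $I\leq K_u$ be the group of matrices whose off-diagonal entries are divisible by $\ell^e$, and let $\chi_u\colon I\to(\Z/\ell^m\Z)^\times$ be the character $a/d$. There is a $g\in\PGL_2(\Q_\ell)$ which conjugates $I_m$ to $I$ and $U_m$ to $\ker\chi_u$, compatibly with the characters. Let $x_u\in X_m$ be the closed point $x_g$. By \S\ref{sec:curves}, its stabilizer in $(\Z/\ell^m\Z)^\times$ is $\chi_u(G\cap I)$. We make two claims.

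\begin{itemize}
\item \emph{If $\gamma\in G\cap I$ and $\chi_u(\gamma)\equiv1\pmod\ell$, then $\chi_u(\gamma)=1$.} Such a $\gamma$ lies in $K_u(1)$, so $\gamma^\ell\in P$. Then $\log\gamma\in\Q_\ell h+\ell^{s-2}M_u$ by \eqref{eq:shape}. By \eqref{eq:exp}, the diagonal entries of $\gamma$ agree modulo $\ell^{s-2}$, as required.

\item \emph{For at least one $u\in\{v,v'\}$ we have $-1\notin\chi_u(G\cap I)$.} Suppose $\gamma\in G\cap I$ has $\chi_u(\gamma)=-1$. The limit of $\gamma^{\ell^k}$ is an involution in $G$ congruent to $\diag(-1,1)$ modulo $\ell$. As $\ell$ is odd, its fixed set in $\mathcal T$ is a line. This line passes through $u$ in the directions $e_1\pm e_2$, so it does not contain the other vertex of $\{v,v'\}$. If this happened for both choices of $u$, the two lines would lie on opposite sides of the edge $vv'$. That is impossible, since $G$ has a fixed point.
\end{itemize}

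For $u$ as in the second claim, $x_u$ is fixed by neither $[-1]$ nor $[1+\ell^{m-1}]$. Theorem \ref{TwistThm} gives $\deg(x_u)\gg\ell^{2m}\gg\ell^{2s}$. On the other hand $P\cap K_u(e)\subset\ker\chi_u$ by the first claim. So \eqref{eq:degree} and \eqref{eq:shape} give
\[
\deg(x_u)\ll d_0\,[P:P\cap K_u(e)]=d_0\,[L:L\cap\ell^eM_u]\leq d_0\max(1,\ell^{e-r}).
\]
The lemma follows, as $e\leq s/2$.
\end{proof}

\begin{proposition}\label{KeyProp}
We have $\ell^{t+s_3}\ll d_0\max(\ell^\kappa,d_0^{1/3})$.
\end{proposition}

\begin{proof}
Suppose that $L$ is not split. Lemma \ref{TransverseLemma} applies with $r=s=s_1$ and any basis, and gives $d_0\gg\ell^{2s_1}$. By Lemmas \ref{LatticeLemma} and \ref{KappaLemma},
\[
\ell^{t+s_3}\ll\ell^{2s_1+s_2}\ll d_0\,\ell^\kappa.
\]
Suppose that $L$ is split. Then $\eta_1$ is a unit multiple of $\diag(1,-1)$ in a suitable basis of $\Lambda_v$. Lemma \ref{TransverseLemma} applies with $r=s_1$ and $s=s_2$, and gives
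\[
\ell^{t+s_3}\ll\ell^{s_1+2s_2}\ll d_0\max(\ell^{s_1},\ell^{s_2/2}).
\]
It also gives $d_0\gg\ell^{3s_2/2}$, so that $\ell^{s_2/2}\ll d_0^{1/3}$. Finally $s_1\leq\kappa$ by Lemma \ref{KappaLemma}.
\end{proof}

\section{Proof of Theorem \ref{IndexThm}}\label{sec:proof1}
Give $\PGL_2(\Q_\ell)$ the Haar measure for which $K$, and hence each $K_v$, has volume $1$. By Lemma \ref{LatticeLemma}, the volume of $G$ is $\gg\ell^{-s_1-s_2-s_3}$. Recall that $[G:G_E]=d/d_0$ and $s_1+s_2=t+t'$. By Lemma \ref{KappaLemma} and Proposition \ref{KeyProp},
\[
[K:G_E]\ll\frac d{d_0}\,\ell^{t'}\,\ell^{t+s_3}\ll d\,\ell^\kappa\max(\ell^\kappa,d^{1/3}).
\]

For the level, let $r$ be the distance from $v_E$ to $v$. The $G$-orbit of $v_E$ has $d/d_0$ elements, so $\ell^r\ll\ell^td/d_0$ by Lemma \ref{OrbitLemma}. Put $e=r+s_3+1$. Then $\ell^eM_{v_E}^0\subset\ell^{s_3+1}M_v^0\subset L$, so $G_E$ contains $K(e)$. By Proposition \ref{KeyProp},
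\[
\ell^e\ll\frac d{d_0}\,\ell^{t+s_3}\ll d\max(\ell^\kappa,d^{1/3}).
\]
This proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{IsolatedCor}]
Let $x\in X_0(\ell^n)$ be isolated, and let $e\geq1$ be as above. There is nothing to prove if $n\leq e$. Otherwise $K(e)\leq G_E$ acts transitively on each geometric fiber of $\phi\colon X_0(\ell^n)\to X_0(\ell^e)$ above $j(E)$. So $\deg(x)=\deg(\phi)\deg(\phi(x))$, and $\phi(x)$ is isolated by Theorem \ref{BELOVThm}.
\end{proof}

\section{Proof of Theorem \ref{X0Thm}}\label{sec:proof2}
The point $x$ corresponds to the $G$-orbit of an oriented path of length $n$ in $\mathcal T$. By \eqref{eq:degree}, Lemma \ref{OrbitLemma}, and Proposition \ref{KeyProp},
\[
\deg(x)\gg d_0\,\ell^{\,n-t-s_3}\gg\frac{\ell^n}{\max(\ell^\kappa,d_0^{1/3})}.
\]
If the maximum is $\ell^\kappa$, then $\deg(x)\gg\ell^{n-\kappa}$. Otherwise, since $d_0\leq\deg(x)$, we get $\deg(x)^{4/3}\gg\ell^n$. \qed

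\begin{thebibliography}{99}
\bibitem{Abramovich} D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no.~20, 1005--1011.
\bibitem{Bourdon26} A.~Bourdon, \emph{On the finiteness of isolated $j$-invariants for $X_1(N)$}, arXiv:2608.19354.
\bibitem{BE} A.~Bourdon and \"O.~Ejder, \emph{Rational isolated $j$-invariants from $X_1(\ell^n)$ and $X_0(\ell^n)$}, arXiv:2506.19560.
\bibitem{BELOV} A.~Bourdon, \"O.~Ejder, Y.~Liu, F.~Odumodu, and B.~Viray, \emph{On the level of modular curves that give rise to isolated $j$-invariants}, Adv. Math. \textbf{357} (2019).
\bibitem{CT} A.~Cadoret and A.~Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. \textbf{162} (2013), 2301--2344.
\bibitem{CE} F.~Calegari and M.~Emerton, \emph{Bounds for multiplicities of unitary representations of cohomological type in spaces of cusp forms}, Ann. of Math. \textbf{170} (2009), 1437--1446.
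\bibitem{Chenevier} G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, Automorphic forms and Galois representations, vol.~1, Cambridge Univ. Press, 2014, 221--285.
\bibitem{DKSS} M.~Derickx, S.~Kamienny, W.~Stein, and M.~Stoll, \emph{Torsion points on elliptic curves over number fields of small degree}, Algebra Number Theory \textbf{17} (2023), 267--308.
\bibitem{DS} M.~Derickx and M.~Stoll, \emph{Prime order torsion on elliptic curves over number fields. Part I: Asymptotics}, preprint, 2025.
\bibitem{Frey} G.~Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.
\bibitem{GSK} J.~Gonz\'alez-S\'anchez and B.~Klopsch, \emph{Analytic pro-$p$ groups of small dimensions}, J. Group Theory \textbf{12} (2009), 711--734.
\bibitem{Harris} M.~Harris, \emph{Correction to ``$p$-adic representations arising from descent on abelian varieties''}, Compositio Math. \textbf{121} (2000), 105--108.
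\bibitem{Hida} H.~Hida, \emph{Hecke fields of analytic families of modular forms}, J. Amer. Math. Soc. \textbf{24} (2011), 51--80.
\bibitem{Ilani} I.~Ilani, \emph{Analytic pro-$p$ groups and their Lie algebras}, J. Algebra \textbf{176} (1995), 34--58.
\bibitem{Jin} S.~Jin, \emph{Zagier's central period conjecture and determination of eigenforms by fixed quadratic twists}, arXiv:2612.28377.
\bibitem{Jochnowitz} N.~Jochnowitz, \emph{Congruences between systems of eigenvalues of modular forms}, Trans. Amer. Math. Soc. \textbf{270} (1982), 269--285.
\bibitem{Kaplansky} I.~Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. \textbf{1} (1950), 356--357.
\bibitem{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.
\bibitem{Loxton} J.~H. Loxton, \emph{On the maximum modulus of cyclotomic integers}, Acta Arith. \textbf{22} (1972), 69--85.
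\bibitem{Manin} Yu.~I. Manin, \emph{The $p$-torsion of elliptic curves is uniformly bounded}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 459--465.
\bibitem{Nekovar} J.~Nekov\'a\v r, \emph{Some consequences of a formula of Mazur and Rubin for arithmetic local constants}, Algebra Number Theory \textbf{7} (2013), 1101--1120.
\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.
\bibitem{Stubley} E.~Stubley, \emph{Classical forms of weight one in ordinary families}, J. Th\'eor. Nombres Bordeaux \textbf{35} (2023).
\bibitem{Turcas} G.~C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.
\end{thebibliography}
\end{document}
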